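\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{caveat}[equation]{Caveat}
\newtheorem{assumes}[equation]{Assumptions}
\newtheorem{subsec}[equation]{}
\newcommand{\supsect}[2]{\medskip\begin{center}\textbf{#1.\ \ #2}\end{center}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pis}{\pi_{*}}
\newcommand{\Xd}{X_{\bullet}}
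\newcommand{\Vd}{V_{\bullet}}
\newcommand{\Wd}{W_{\bullet}}
\newcommand{\Sd}{S_{\bullet}}
\newcommand{\Td}{T_{\bullet}}
\newcommand{\hX}{\widehat{X}_{\bullet}[F]}
\newcommand{\W}[1]{W^{[#1]}_{\bullet}}
\newcommand{\Y}[1]{Y^{[#1]}}
\newcommand{\oV}[1]{\overline{V}_{#1}}
\newcommand{\oW}[1]{\overline{W}_{#1}}
\newcommand{\ZM}[1]{Z^{\mathrm{M}}_{#1}}
\newcommand{\Du}{\Delta^{\bullet}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vth}{\vartheta}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sk}{sk}

\begin{document}

\title[Higher homotopy invariants via cone decompositions]
{Higher homotopy invariants\\ via cone decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc, Johnson and Turner showed that an isomorphism of $\Pi$-algebras
$\pis Y\to\pis Z$ comes from a weak equivalence exactly when a certain sequence of
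higher homotopy operations vanishes coherently. We give a short proof of their theorem,
in its full model category generality, by exhibiting the operations as the attaching
maps of a cone decomposition. The same argument gives complete invariants for maps.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives a short proof of the theorem of Blanc, Johnson and Turner \cite{BJT}
that weak homotopy types are detected by a sequence of higher homotopy operations.

A space is not determined by its $\Pi$-algebra, that is, by its homotopy groups and
their primary operations. Toda brackets \cite{T} are the first of the missing invariants.
Blanc \cite{B1} proposed to extract all of them from a simplicial resolution by wedges of
spheres, of the kind introduced by Stover \cite{S}. In \cite{BJT} this is done with one
operation of each order, following the dual theory of Blanc and Sen \cite{BS}.
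A different approach to the same problem, with obstructions in Andr\'e--Quillen
cohomology, is developed in \cite{BDG} and extended in \cite{BP}.

\begin{subsec}\textbf{The operations.}
Let $Y$ be a pointed connected space, and $\Vd\to\pis Y$ a CW resolution with basis
$(\oV{n})_{n\geq0}$. A \emph{sequential realization} of $\Vd$ is a tower
$\W{0}\to\W{1}\to\cdots$ of simplicial spaces augmented to $Y$, in which the $n$-th stage
is formed by attaching a wedge of spheres $\oW{n}$ realizing $\oV{n}$.

Given an isomorphism $\vth:\pis Y\to\pis Z$, one tries to augment the stages to $Z$
instead. The $n$-th operation assigns to such an augmentation of $\W{n-1}$ a class in
$[\Sigma^{n-1}\oW{n},Z]$. The operations \emph{vanish coherently} if all these classes
are zero for some compatible sequence of augmentations.
\end{subsec}

\begin{subsec}\textbf{Main results.}
We state the results here for connected spaces. They are proved under the hypotheses of
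\S\ref{sass}, which follow from those of \cite{BJT}. The first two concern the
realizations themselves.
\end{subsec}

\begin{thma}
Every CW resolution of $\pis Y$ has a sequential realization.
\end{thma}
\noindent See Theorem \ref{tres}. This is \cite[Theorem 2.29]{BJT}; the realizability of
$\Vd$ by a simplicial space goes back to \cite{B2}.

\begin{thmb}
The $n$-th stage of any sequential realization for $Y$ maps over $Y$ to the $n$-th stage
of any other. Hence the vanishing of the $n$-th operation does not depend on the
realization.
\end{thmb}
\noindent See Theorem \ref{tcomp} and Corollary \ref{cfinite}. The main theorem
is \cite[Theorem C, or 6.5]{BJT}:

\begin{thmc}
For an isomorphism of $\Pi$-algebras $\vth:\pis Y\to\pis Z$, the following are equivalent:
coherent vanishing of the operations for some sequential realization; coherent vanishing
for all of them; and realizability of $\vth$ by a zigzag of weak equivalences.
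\end{thmc}
\noindent See Theorem \ref{tmain}. Its counterpart for maps is \cite[Theorem D]{BJT}:

\begin{thmd}
Two maps of CW complexes which agree on $\pis$ are homotopic if and only if the
operations associated to the pair vanish coherently.
\end{thmd}
\noindent See Theorem \ref{tmaps}.

\begin{subsec}\textbf{Main techniques.}
The proof rests on two observations.

First, $\pis$ commutes with the matching objects of a Reedy fibrant simplicial object,
in the range where its homotopy groups form a resolution (Lemma \ref{lmatch}). Each
algebraic attaching map therefore lifts to a strict Moore cycle in one step. This replaces
the descending induction through intermediate Toda brackets in
\cite[Proposition 2.5]{BJT}, and the results on Moore chains which it uses.

Second, the geometric realization of $\W{n}$ is the mapping cone of a map
$\alpha_n:\Sigma^{n-1}\oW{n}\to|\W{n-1}|$, and the $n$-th operation is composition with
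$\alpha_n$ (Proposition \ref{pcone}). This replaces the obstruction theory on folding
polytopes in \cite[\S4]{BJT}. Coherent vanishing now just asks for a suitable map from the
union of these cones to $Z$. Theorem C follows without comparing two realizations
at all, so Sections 3 and 5 and the appendix of \cite{BJT} are not needed, and neither is
our Theorem B.

Both ideas have antecedents. Lemma \ref{lmatch} is a truncated form of the hypercover
description of acyclic fibrations in resolution model categories (see \cite{DKS}, and
dually \cite{Bo}). The description of long Toda brackets by filtered objects is due to
Cohen \cite{C}, and Basu, Blanc and Sen \cite[\S1]{BBS} define the value of a simplicial
operation as an induced map on homotopy colimits. What we add is the direct route
from these ideas to the theorem. We take definitions from \cite{BJT}, but none of its
results.
\end{subsec}

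\begin{notation}
We write $\Delta^k$ for the standard simplex, $\partial\Delta^k$ for its boundary, and
$\Lambda^k_0$ for the union of all its facets but the $0$-th. An \emph{augmentation}
$\Xd\to Y$ is a map to the constant simplicial object; we then set $X_{-1}=Y$ and
also write $d_0$ for $X_0\to Y$. The map induced by $f$ on $\pis$ is $f_{\#}$.
Numbered references to \cite{BJT} are to the arXiv version.
\end{notation}

\begin{caveat}
Theorem B of \cite{BJT} is a technical statement about zigzags of split comparison maps,
which we neither use nor reprove. Our Theorem B gives the conclusion drawn from it there
(Key Lemma 5.6). The last condition in Theorem C concerns the given $\vth$, so $Y$ and $Z$
are weakly equivalent exactly when the operations vanish coherently for some $\vth$.
For a small correction to the definitions behind Theorem D, see Remark \ref{rends}.
\end{caveat}

\section{Background}

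We fix the setting and list the standard facts to be used.

\begin{assumes}\label{sass}
Let $\C$ be a pointed simplicial model category with all objects fibrant, and let
$A=\Sigma A'$ be the suspension of a cofibrant object. We write $\pis X$ for the
$\Pi_A$-algebra of $X$. This is the graded group $([\Sigma^jA,X])_{j\geq0}$, with the
action of the homotopy classes of maps between coproducts, of bounded cardinality, of the
objects $\Sigma^jA$. Limits of $\Pi_A$-algebras are formed in graded groups.

An \emph{$A$-equivalence} is a map inducing an isomorphism on $\pis$. An augmentation
$\Xd\to Y$ is \emph{acyclic} if $\pis\Xd\to\pis Y$ is a weak equivalence of simplicial
graded groups. An object is \emph{free} if it is cofibrant and weakly equivalent to a
coproduct of objects $\Sigma^jA$. The empty coproduct is allowed, so contractible cofibrant
objects are free. We assume:
\begin{enumerate}
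\item[(F)] The $\Pi_A$-algebra of a coproduct of objects $\Sigma^jA$ is free on the
inclusions of the summands.
\item[(R)] For each Reedy cofibrant $\Xd$ with free terms there is a map
$\eta:X_0\to\|\Xd\|$ with the following property. Every augmentation $a:\Xd\to Y$ induces
a map $\|a\|:\|\Xd\|\to Y$, naturally in $Y$, with $\|a\|\eta=a_0$, and $\|a\|$ is an
$A$-equivalence if $a$ is acyclic.
\end{enumerate}
These are implied by hypotheses (1.4) and 1.41(2) of \cite{BJT}; the remaining hypotheses
made there will not be needed. By (F), $\pis$ preserves coproducts of free objects, and
$[B,X]=\Hom(\pis B,\pis X)$ for free $B$.
\end{assumes}

\begin{example}
For pointed spaces and $A=S^r$ ($r\geq1$), condition (F) follows from compactness of
spheres. Condition (R) holds for the geometric realization $|\Xd|$. Indeed, a Reedy
cofibrant simplicial space with connected terms has a first quadrant spectral sequence
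$\pi_s\pi_t\Xd\Rightarrow\pi_{s+t}|\Xd|$ (see \cite[Theorem B.5]{BF}), and this is
concentrated on the line $s=0$ when $\Xd$ has free terms and an acyclic augmentation.
\end{example}

\supsect{1.A}{Lifts and extensions}

Call a fibration in $\C$ a \emph{cover} if it is surjective on $\pis$.

\begin{lemma}\label{lcover}
Maps out of free objects lift through covers, and $\pis$ preserves pullbacks along covers.
\end{lemma}

\begin{proof}
Let $X\to M$ be a cover. For free $B$, the functor $[B,-]$ is a product of functors
$[\Sigma^jA,-]$. So a map $B\to M$ lifts up to homotopy, and hence strictly. It follows
that any pullback $N\times_MX\to N$ is again a cover. The two covers have the same fibre,
and their long exact sequences break up into short exact sequences. Comparing these gives
$\pis(N\times_MX)\cong\pis N\times_{\pis M}\pis X$.
\end{proof}

\begin{subsec}\label{sext}\textbf{Two extension principles.}
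Let $Q$ be a fibrant object of a model category.
\begin{enumerate}[(a)]
\item A weak equivalence $P\to P'$ of cofibrant objects induces a bijection on homotopy
classes of maps to $Q$. In particular, there is a map $P\to Q$ if and only if there is a
map $P'\to Q$. We apply this in categories of objects under one fixed object and over
another.
\item In the pointed case, let $P\to P'$ be a cofibration of cofibrant objects with $P'$
contractible. By the homotopy extension property, a map $P\to Q$ extends to $P'$ if and
only if it is nullhomotopic.
\end{enumerate}
\end{subsec}

\supsect{1.B}{Simplicial objects}

Simplicial objects over $\C$ carry the Reedy model structure \cite[Chapter 15]{H}, whose
weak equivalences are levelwise. Geometric realization $|-|$ is left adjoint to
$Z\mapsto Z^{\Du}$. It preserves cofibrations and acyclic cofibrations
\cite[VII.3.6]{GJ}, and thus weak equivalences between cofibrant objects.

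\begin{subsec}\textbf{Matching objects.}
Given $\Xd\to Y$ and a simplicial set $K$, let $X(K)$ be the limit of $\Xd$ over the
simplices of $K$, including one empty simplex, to which we assign $Y$. Thus
$X(\emptyset)=Y$, $X(\Delta^k)=X_k$, and pushouts in $K$ become pullbacks. Set
$M_k\Xd:=X(\partial\Delta^k)$. Then $\Xd$ is Reedy fibrant over $Y$ precisely when each
$X_k\to M_k\Xd$ is a fibration. The fibre of this map is the object $\ZM{k}\Xd$ of
\emph{Moore cycles}, the common kernel of all faces of $X_k$.
\end{subsec}

\begin{subsec}\label{scells}\textbf{Adjoining cells.}
Let $B\boxtimes K$ be the simplicial object with $\coprod_{K_m}B$ in degree $m$, so that
$|B\boxtimes K|=B\otimes K$. A map $B\to M_k\Xd$ is a compatible list of faces
$B\to X_{k-1}$. To \emph{adjoin $B$ in degree $k$} with these faces is to push out
$\Xd$, over $Y$, along $B\boxtimes\partial\Delta^k\to B\boxtimes\Delta^k$.
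This adds in degree $m$ one coproduct summand $B$ for each surjection $[m]\to[k]$, and
is a Reedy cofibration if $B$ is cofibrant. Extending a map $\Xd\to\Xd'$ over $Y$ to the
new cell amounts to lifting $B\to M_k\Xd'$ to $X'_k$.
\end{subsec}

\begin{defn}
A \emph{CW resolution} of $\pis Y$ is a weak equivalence $\Vd\to\pis Y$, where $\Vd$ is
built by adjoining, for $n=0,1,\dotsc$, a free $\Pi_A$-algebra $\oV{n}$ in degree $n$ with
faces $(\delta_n,0,\dotsc,0)$. Here $\delta_n:\oV{n}\to\ZM{n-1}\Vd$, with
$\ZM{-1}\Vd:=\pis Y$.
\end{defn}

CW resolutions exist: choose each $\delta_n$ to be onto, so that the augmented Moore
complex is exact. For any CW resolution, the maps $V_k\to M_k\Vd$ are onto, because a
surjective weak equivalence of simplicial groups is an acyclic Kan fibration.

\section{Realizing CW resolutions}

Fix $Y\in\C$, a CW resolution $\Vd\to\pis Y$, and free objects $\oW{n}$ with
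$\pis\oW{n}=\oV{n}$. We say that $\Xd\to Y$ \emph{realizes $\Vd$ through degree $n$}
if $\pis\Xd\to\pis Y$ is identified with $\Vd\to\pis Y$ in degrees $\leq n$.

\begin{lemma}\label{lmatch}
Let $\Xd$ be Reedy fibrant over $Y$ and realize $\Vd$ through degree $n$. Then for
$0\leq k\leq n$ the map $X_k\to M_k\Xd$ is a cover, and
$\pis\ZM{k}\Xd\cong\ZM{k}\Vd$.
\end{lemma}

\begin{proof}
We show by induction on $k\leq n$ that $\pis X(K)\to V(K)$ is an isomorphism for every
finite $K$ of dimension $<k$. For $k=0$ we have $K=\emptyset$, and both sides are
$\pis Y$. Given the claim for $k$, take $K=\partial\Delta^k$. Then $X_k\to M_k\Xd$ induces
the surjection $V_k\to M_k\Vd$, so it is a cover. Attaching a $k$-simplex to $K$ changes
$X(K)$ by a pullback along this cover, so Lemma \ref{lcover} gives the claim for $k+1$.
The same lemma identifies $\pis$ of the fibre.
\end{proof}

Next we recall the construction of \cite[\S2]{BJT}, in terms of \S\ref{scells}.

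\begin{subsec}\label{sattach}\textbf{Attaching a chain complex.}
Let $n\geq0$, and let
\[
D_{n-1}\xrightarrow{\partial}D_{n-2}\xrightarrow{\partial}\cdots
\xrightarrow{\partial}D_{-1}\qquad(\partial\partial=0)
\]
be a chain complex of cofibrant objects, with a weak equivalence $\oW{n}\to D_{n-1}$ and
with $D_j$ contractible for $j<n-1$. The \emph{standard} such complex has
$D_{n-1}=\oW{n}$ and $D_j=C\Sigma^{n-j-2}\oW{n}$ otherwise, with differentials made from
the quotient maps of cones onto suspensions and the inclusions of the bases of cones.

Let $\Xd\to Y$ be Reedy cofibrant, and let $F$ be a chain map from $D$ to its Moore chains.
That is, $F$ consists of maps $F_j:D_j\to X_j$ with
\begin{equation}\label{eqchain}
d_0F_j=F_{j-1}\partial,\qquad d_iF_j=0\qquad(0\leq j<n,\ \ 1\leq i\leq j).
\end{equation}
Form $\hX$ from $\Xd$ by adjoining, for $k=0,\dotsc,n$, a copy of $D_{k-1}$ in degree $k$
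with faces $(F_{k-1},\partial,0,\dotsc,0)$. Here $\partial$ lands in the copy of
$D_{k-2}$ just adjoined; for $k=0$ the only face is the augmentation $F_{-1}$.

Choose a fibrant replacement $\hX\to\Xd'$ over $Y$, and factor $\Xd\to\Xd'$ as a
cofibration $\Xd\to\Xd[F]$ followed by an acyclic fibration. Lifting $\hX\to\Xd'$ through
the latter gives a weak equivalence
\begin{equation}\label{equ}
u:\hX\longrightarrow\Xd[F]\qquad\text{under $\Xd$ and over $Y$.}
\end{equation}
\end{subsec}

\begin{defn}\label{dseq}
A \emph{sequential realization} $\cW$ of $\Vd$ for $Y$ is a tower
\[
*=\W{-1}\to\W{0}\to\W{1}\to\cdots
\]
over $Y$, such that for each $n\geq0$ the object $\W{n}$ realizes $\Vd$ through degree $n$,
and $\W{n}=\W{n-1}[F]$ for some $D$ and $F$ as above with $F_{n-1}$ representing
$\delta_n$.
\end{defn}

In \cite[Definition 2.23]{BJT}, $D$ must also receive an acyclic cofibration from the
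standard complex. Theorem \ref{tres} uses the standard complex itself, so all our results
hold with either convention.

By \S\ref{scells} and \eqref{equ}, all terms of $\W{n}$ are free, and
$W^{[n-1]}_m\to W^{[n]}_m$ is an acyclic cofibration for $m<n$. Hence the colimit $\Wd$
of the tower is Reedy cofibrant with free terms, and $\Wd\to Y$ is acyclic.

\begin{thm}\label{tres}
Every CW resolution of $\pis Y$ has a sequential realization for $Y$.
\end{thm}

\begin{proof}
We arrange inductively that $\pis\W{n}\cong\sk_n\Vd$ over $\pis Y$. For $n=0$, let
$F_{-1}:\oW{0}\to Y$ represent $\delta_0$.

Let $n\geq1$ and $\Xd=\W{n-1}$. By Lemma \ref{lmatch}, $\delta_n$ is represented by a map
$f:\oW{n}\to\ZM{n-1}\Xd$. Take $D$ to be the standard complex, and put $F_{n-1}=f$ and
$F_j=0$ for $j<n-1$. All faces of $f$ are strictly zero, so \eqref{eqchain} holds.

Since $D_{n-2}$ is contractible, the new copy of $\oV{n}=\pis D_{n-1}$ in degree $n$ of
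$\pis\hX$ has faces $(\delta_n,0,\dotsc,0)$. Thus $\sk_{n-1}\Vd\cong\pis\Xd$ extends to
a map $\sk_n\Vd\to\pis\hX$. By (F) this is an isomorphism: in degree $m$, each side is the
coproduct of $(\sk_{n-1}\Vd)_m$ with one copy of $\oV{n}$ for each surjection
$[m]\to[n]$. By \eqref{equ} we may take $\W{n}=\Xd[F]$.
\end{proof}

\section{Comparison of realizations}

The same lemma lets us map any realization to any other. This is needed only for
Corollary \ref{cfinite}.

\begin{thm}\label{tcomp}
Let $\cW$ and $\cW'$ be sequential realizations for $Y$, of possibly different CW
resolutions. For each $n$ there is a map over $Y$ from the $n$-th stage of $\cW$ to that
of $\cW'$.
\end{thm}

\begin{proof}
Let $\Xd'$ be the $n$-th stage of $\cW'$, and suppose given a map from $\Xd=\W{m-1}$ to
$\Xd'$ over $Y$, where $0\leq m\leq n$. The object $\hX$ is formed by adjoining free
objects in degrees $\leq m$, so the map extends to it by Lemmas \ref{lmatch} and
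\ref{lcover}. By \eqref{equ} and \S\ref{sext}(a), it extends to $\W{m}$.
\end{proof}

\section{The operations as attaching maps}

Fix a sequential realization $\cW$ for $Y$, and put $\Y{n}:=|\W{n}|$. We obtain
cofibrations of cofibrant objects
\[
\oW{0}\simeq\Y{0}\to\Y{1}\to\Y{2}\to\cdots
\]
with colimit $\Y{\infty}=|\Wd|$. We write $\eps$ for the map from any of them to $Y$
induced by the augmentation.

\begin{subsec}\label{sST}\textbf{The attaching maps.}
Let $n\geq1$ and $\Xd=\W{n-1}$, and let $D$ and $F$ be the data defining $\W{n}$.
Form $\Sd$ from $*$ by adjoining $D_j$ in degree $j$, with faces
$(\partial,0,\dotsc,0)$, for $0\leq j\leq n-1$. Form $\Td$ from $\Sd$ by adjoining a copy
of $D_{k-1}$ in degree $k$, with faces $(\mathrm{inc},\partial,0,\dotsc,0)$, for
$0\leq k\leq n$. Here $\mathrm{inc}$ is the inclusion $D_{k-1}\to S_{k-1}$; these objects
are unaugmented, so cells of degree $0$ have no faces.

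By \eqref{eqchain}, $F$ defines a map $\Sd\to\Xd$. Comparing the cells and their faces
gives
\begin{equation}\label{eqpo}
\hX=\Xd\amalg_{\Sd}\Td.
\end{equation}
We set $\alpha_n:=|F|:|\Sd|\to\Y{n-1}$.
\end{subsec}

\begin{prop}\label{pcone}
We have $|\Sd|\simeq\Sigma^{n-1}\oW{n}$ and $|\Td|\simeq*$, and $\Y{n}$ is the homotopy
cofibre of $\alpha_n$. A map $E:\Y{n-1}\to Z$ extends to $\Y{n}$ if and only if
$E\alpha_n$ is nullhomotopic.
\end{prop}

\begin{proof}
Write $B=D_{n-1}\simeq\oW{n}$. Collapsing the contractible objects $D_j$ ($j<n-1$) to $*$
gives levelwise weak equivalences of Reedy cofibrant objects
\[
\Sd\to\frac{B\boxtimes\Delta^{n-1}}{B\boxtimes\partial\Delta^{n-1}}\,,\qquad
\Td\to\frac{B\boxtimes\Delta^{n}}{B\boxtimes\Lambda^n_0}\,.
\]
The realizations of the targets are $\Sigma^{n-1}B$ and a contractible object,
respectively. By \eqref{eqpo} and \eqref{equ}, we have a weak equivalence
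\begin{equation}\label{eqcone}
\Y{n-1}\amalg_{|\Sd|}|\Td|\xrightarrow{\ \simeq\ }\Y{n}
\end{equation}
of cofibrant objects under $\Y{n-1}$, and $|\Sd|\to|\Td|$ is a cofibration. This identifies
the homotopy cofibre. By \S\ref{sext}(a), $E$ extends to $\Y{n}$ if and only if
$E\alpha_n$ extends to $|\Td|$. Now apply \S\ref{sext}(b).
\end{proof}

\begin{defn}\label{dops}
Let $\vth:\pis Y\to\pis Z$ be a morphism of $\Pi_A$-algebras. An \emph{$n$-augmentation}
is a map $\W{n}\to Z^{\Du}$ which induces the composite $\Vd\to\pis Y\to\pis Z$ in degrees
$\leq n$. As $\pis Z^{\Du}$ is constant, this is a condition on degree $0$ alone. By
adjunction, an $n$-augmentation is thus a map $E:\Y{n}\to Z$ with
$E_{\#}=\vth\eps_{\#}$ on the image of $\pis W^{[n]}_0$.

The \emph{value} of an $(n-1)$-augmentation $E$ is
\[
\Val(E):=[E\alpha_n]\in[\Sigma^{n-1}\oW{n},Z].
\]
The \emph{$n$-th operation vanishes} for $\cW$ if zero is such a value. The operations
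\emph{vanish coherently} for $\cW$ if there are $n$-augmentations $E^{[n]}$ for all
$n\geq0$, each extending the last, whose values are all zero.
\end{defn}

\begin{subsec}\textbf{Agreement with the original values.}
Definition \ref{dops} is that of \cite[\S\S4.2, 5.5, 6.2]{BJT}, except for the formula for
the value. In \cite[Definition 4.25]{BJT} the value is a map
$\oW{n}\wedge\partial\mathcal{P}^n\to Z$, where $\partial\mathcal{P}^n$ is a triangulated
$(n-1)$-sphere with $n$ distinguished facets, which we index by $0\leq j\leq n-1$. On the
$j$-th of these it is the adjoint of $E_jF_j:D_j\to Z^{\Delta^j}$, precomposed with the
map to $D_j$ from the $(n-1-j)$-fold cone on $\oW{n}$. On the other facets it is zero.

This recipe depends only on the simplicial map $EF:\Sd\to Z^{\Du}$, and is natural in
$Z$. It therefore yields $E\alpha_n\varphi$, where
$\varphi:\oW{n}\wedge\partial\mathcal{P}^n\to|\Sd|$ is the result of applying it to the
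unit $\Sd\to|\Sd|^{\Du}$. Follow $\varphi$ by the equivalence
$|\Sd|\to D_{n-1}\wedge(\Delta^{n-1}/\partial\Delta^{n-1})$ of Proposition \ref{pcone}.
The composite is the smash product of $\oW{n}\to D_{n-1}$ with the collapse of the sphere
onto its last distinguished facet. So $\varphi$ is a weak equivalence, and the two values
agree up to the choice of orientation.
\end{subsec}

\begin{cor}\label{cfinite}
\begin{enumerate}[\upshape(a)]
\item The operations vanish coherently for $\cW$ if and only if there is a map
$E:\Y{\infty}\to Z$ with $E_{\#}=\vth\eps_{\#}$ on the image of $\pis W_0$.
\item The $n$-th operation vanishes for $\cW$ if and only if an $n$-augmentation exists.
This condition does not depend on $\cW$.
\end{enumerate}
\end{cor}

\begin{proof}
The maps $W^{[0]}_0\to W^{[n]}_0\to W_0$ are weak equivalences, so extensions and
restrictions of augmentations are again augmentations. Thus (a) and the first part of (b)
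follow from Proposition \ref{pcone}. Augmentations pull back along the maps of Theorem
\ref{tcomp}, which gives the rest.
\end{proof}

Since $\Y{0}\simeq\oW{0}$, a $0$-augmentation exists and is unique up to homotopy. By the
homotopy extension property, it makes no difference if we prescribe it in advance.

\section{Invariants for objects}

It remains to relate $\Y{\infty}$ to $Y$.

\begin{lemma}\label{lcell}
For any sequential realization for $Y$:
\begin{enumerate}[\upshape(a)]
\item The functor $[\Y{\infty},-]$ takes $A$-equivalences to bijections.
\item There is a map $s:Y'\to\Y{\infty}$ such that $\eps s$ is an $A$-equivalence and
$s_{\#}$ lands in the image of $\pis W_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $g$ is an $A$-equivalence, then $\map(A,g)=\Omega\map(A',g)$ is a weak equivalence.
The cofibrant objects $B$ for which $\map(B,g)$ is a weak equivalence are closed under
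weak equivalences and homotopy colimits. So they include the free objects, then each
$\Y{n}$ by Proposition \ref{pcone}, and finally $\Y{\infty}$.

(b) When (R) holds for geometric realization, as it does for spaces, take $s=\Id$:
then $\eps$ is an $A$-equivalence, and $\pis W_0\to\pis Y$ is onto.

For a general $\|-\|$, let $\Xd$ be a Reedy cofibrant replacement of the levelwise
homotopy pullback of
\[
\Wd\longrightarrow(\Y{\infty})^{\Du}\xleftarrow{\ \simeq\ }\Y{\infty},
\]
where the left map is the unit and the right-hand object is constant. We get a weak
equivalence $\Xd\to\Wd$ and an augmentation $a:\Xd\to\Y{\infty}$, with $a_0$ homotopic to
$X_0\to W_0\to\Y{\infty}$. Hence $\eps a$ is acyclic. Put $s=\|a\|$. By (R),
$\eps s=\|\eps a\|$ is an $A$-equivalence. As $\eps s\eta=\eps a_0$ is onto on $\pis$, so
is $\eta$. Therefore $s_{\#}$ has the same image as $(a_0)_{\#}$.
\end{proof}

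\begin{thm}\label{tmain}
Under Assumptions \ref{sass}, the following are equivalent for an isomorphism of
$\Pi_A$-algebras $\vth:\pis Y\to\pis Z$:
\begin{enumerate}[\upshape(i)]
\item The operations vanish coherently for some sequential realization for $Y$.
\item They vanish coherently for every sequential realization for $Y$.
\item $\vth$ is induced by a zigzag of $A$-equivalences from $Y$ to $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iii). Take $E:\Y{\infty}\to Z$ as in Corollary \ref{cfinite}(a), and $s$
as in Lemma \ref{lcell}(b). Then $(Es)_{\#}=\vth(\eps s)_{\#}$, so
\[
Y\xleftarrow{\ \eps s\ }Y'\xrightarrow{\ Es\ }Z
\]
is a zigzag of $A$-equivalences inducing $\vth$.

(iii)$\Rightarrow$(ii). Let $\cW$ be any sequential realization. By Lemma \ref{lcell}(a),
we can transport the class of $\eps:\Y{\infty}\to Y$ along the zigzag, to a map
$E:\Y{\infty}\to Z$ with $E_{\#}=\vth\eps_{\#}$. Now apply Corollary \ref{cfinite}(a).

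(ii)$\Rightarrow$(i). A sequential realization exists, by Theorem \ref{tres}.
\end{proof}

\section{Invariants for maps}

Let $f_0,f_1:Y\to Z$ induce the same morphism on $\pis$, and let $\cW$ be a sequential
realization for $Y$. We repeat the argument for homotopies.

\begin{defn}
An \emph{$n$-homotopy} is a homotopy $\Y{n}\otimes\Delta^1\to Z$ from $f_0\eps$ to
$f_1\eps$. By adjunction, this is a map $\W{n}\to(Z^{\Delta^1})^{\Du}$ with prescribed
ends. A $0$-homotopy exists because $\Y{0}$ is free.

For $n\geq1$ and $\Sd$, $\Td$ as in \S\ref{sST}, Proposition \ref{pcone} shows that
\[
Q_n:=(|\Sd|\otimes\Delta^1)\cup(|\Td|\otimes\partial\Delta^1)\simeq\Sigma^n\oW{n}.
\]
The \emph{value} of an $(n-1)$-homotopy $H$ is the class of the map $Q_n\to Z$ given by
$H(\alpha_n\otimes\Id)$ on the cylinder and by $f_0\eps$ and $f_1\eps$ on the two copies of
$|\Td|$. The operations for $(f_0,f_1)$ \emph{vanish coherently} if there are
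$n$-homotopies for all $n\geq0$, each extending the last, whose values are all zero.
\end{defn}

\begin{remark}\label{rends}
In \cite[\S\S7.3, 7.5]{BJT} the condition on the ends is written out only for $n=0$, and
the value is placed in $[\Sigma^{n-1}\oW{n},Z]$. The proof of Theorem 7.10 there uses the
condition for every $n$, so we have built it in. This raises the degree of the value by
one, in agreement with the Toda bracket in $[\Sigma\oW{1},Z]$ of \cite[\S7.1]{BJT}.
\end{remark}

\begin{thm}\label{tmaps}
The operations for $(f_0,f_1)$ vanish coherently for some sequential realization for $Y$
if and only if they do so for all of them, and if and only if $f_0$ and $f_1$ become equal
when the $A$-equivalences are inverted.
\end{thm}

\begin{proof}
Apply \S\ref{sext}(a) to \eqref{eqcone} and the object $Z^{\Delta^1}$, working under
$\Y{n-1}$ and over $Z\times Z$. It shows that an $(n-1)$-homotopy extends to an
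$n$-homotopy exactly when its map $Q_n\to Z$ extends to the contractible object
$|\Td|\otimes\Delta^1$. By \S\ref{sext}(b), this means that its value is zero. Coherent
vanishing for $\cW$ is therefore equivalent to $f_0\eps\simeq f_1\eps$ on $\Y{\infty}$.

If this holds, then $f_0\eps s\simeq f_1\eps s$, where $\eps s$ is the $A$-equivalence of
Lemma \ref{lcell}(b). So $f_0=f_1$ in the localization. Conversely, $[\Y{\infty},-]$
factors through the localization by Lemma \ref{lcell}(a), so equality there gives
$f_0\eps\simeq f_1\eps$ for every $\cW$. At least one $\cW$ exists, by Theorem \ref{tres}.
\end{proof}

For $A=S^1$ and a connected CW complex $Y$, the functor $[Y,-]$ itself inverts
$A$-equivalences. The last condition then says that $f_0\simeq f_1$, which gives Theorem D.

\end{document}
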